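\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Reff}{R_{\mathrm{eff}}}

\title{A Short Proof of the Gap Bound for\\ Dynamic Averaging on Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kraizberg's pairwise tail bound and expected gap bound for dynamic averaging on regular graphs. Each round of this process adds a load in $[0,1]$ to a uniformly random edge and equalizes the loads of its endpoints. When the edges are read in reverse order, the difference between two loads becomes a martingale. Its conditional variances are dominated by the conditional means of a second sequence, whose sum and sum of squares are bounded for \emph{every} choice of edges. A scalar inequality and a direct chaining argument then give both theorems, in a stronger form: the edge-resistance parameter in the exponential tail and in the gap bound is replaced by its square root.

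We also recover the $O_d(\sqrt n)$ bound for $d$-regular graphs without using cover times, and give a self-contained proof of the $\Omega(\sqrt n)$ lower bound on the cycle.
\end{abstract}

\section{Introduction}
A basic question in randomized load balancing is how far apart the loads of $n$ servers can drift when only local decisions are allowed. Azar, Broder, Karlin, and Upfal~\cite{ABKU} showed that offering each ball two random bins greatly reduces the maximum load. Peres, Talwar, and Wieder~\cite{PTW} analyzed the case in which the two bins are the endpoints of a random edge of a graph.

\medskip

In the averaging process, surveyed by Aldous and Lanoue~\cite{AL}, the endpoints of a random edge share their existing load equally. Alistarh, Nadiradze, and Sabour~\cite{ANS} added an arrival to each round. On the cycle they bounded the expected gap between the largest and smallest loads by $O(\sqrt n\log n)$, and conjectured that its order is $\sqrt n$. Berenbrink, Hintze, Hosseinpour, Kaaser, and Rau~\cite{BHHKR} treated general regular graphs using effective resistance and hitting times, and reached $O(\sqrt{n\log n})$ on the cycle.

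\medskip

Kraizberg~\cite{Kra} settled the conjecture by proving a pairwise tail bound in the resistance metric, and from it a bound on the expected gap of every regular graph. That proof controls the moment generating function of the whole load vector on an $\ell_1$-ball of test vectors, by induction on time. Its main step is a one-step inequality for a weighted sum of two quadratic forms, with the weight chosen so that the Dirichlet form absorbs the second-order errors. The gap bound is then deduced from Dirksen's mixed-tail chaining theorem~\cite{Dir} and the subadditivity of the chaining functionals.

\medskip

Here we give a simpler proof. The point is that the second-order errors caused by averaging never need to be estimated in expectation. Each is a bounded multiple of $\delta_k^2$, where $\delta_k$ is the mass moved in step $k$ of the reversed process, and $\sum_k\delta_k^2\le1$ for every sequence of edges. We therefore pay for all of them once, at the end. This removes the weighted potential, its one-step inequality, and the induction over test vectors, and it improves the dependence on the edge resistances. We also chain directly from the exponential moment, so neither main theorem relies on a cited result. In the applications we no longer need the cover-time theorems of~\cite{DLP,KLNS} or the second-moment estimate of~\cite{ANS}.

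\medskip

Several ingredients come from earlier work. The two quadratic forms, the voltage bound from the maximum principle, and the edge averages in Lemma~\ref{lem:means} all appear in~\cite{Kra}, as does the use of a fourth moment in the lower bound. Time reversal and the dissipation of the $\ell_2$ norm are standard for averaging processes~\cite{AL,EPP}. The expansion of the load over past arrivals is used in~\cite{BHHKR}, whose bound for random matchings also has a square-root dependence on edge hitting times. Exponential bounds involving realized squares, as opposed to conditional variances, are familiar from martingale theory~\cite{FGL} and sequential prediction~\cite{CMS}. Our telescoping sum is the one used to analyze online gradient descent~\cite{Zin}; see~\cite{RS} for the general link between such deterministic inequalities and martingale tails. The chaining method is Talagrand's~\cite{Tal}.

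\section{Main Results}
\label{sec:results}

We follow the notation of~\cite{Kra}. Throughout, $G=(V,E)$ is a connected simple $d$-regular graph on $n\ge2$ vertices, and $(w_t)_{t\ge0}$ is an arbitrary deterministic sequence in $[0,1]$. The letters $c$ and $C$ stand for positive universal constants.

The load vector starts at $x(0)=0\in\R^V$. In round $t\ge0$ an edge $\{a,b\}$ is drawn uniformly, independently of the other rounds. We set
\[
x_a(t+1)=x_b(t+1)=\frac{x_a(t)+x_b(t)+w_t}{2}
\]
and keep the remaining loads. Let $\Gap(t):=\max_v x_v(t)-\min_v x_v(t)$. Only differences of loads will appear, so we do not center $x(t)$.

\medskip

Write $(e_v)_{v\in V}$ for the standard basis of $\R^V$. Let $\mathcal L:=\sum_{\{a,b\}\in E}(e_a-e_b)(e_a-e_b)^{\mathsf T}$ be the Laplacian and $\mathcal L^+$ its pseudoinverse. Thus $\mathcal L^+$ is symmetric and positive semidefinite, and $\mathcal L\mathcal L^+\theta=\theta$ whenever the entries of $\theta$ sum to zero. Put
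\[
\Reff(u,v):=\ip{e_u-e_v}{\mathcal L^+(e_u-e_v)},\qquad
\rho(u,v):=\sqrt{d\Reff(u,v)},\qquad
\Re_G:=\max_{\{a,b\}\in E}\rho(a,b)^2 .
\]
The function $\rho$ is a Euclidean distance, hence a metric. The eigenvalues of $\mathcal L$ are at most $2d$, so $\Reff(u,v)\ge1/d$ for $u\ne v$, and therefore $\Re_G\ge1$.

\begin{theorem}[Pairwise tail bound]
\label{thm:tail}
For all $t\ge0$, $u,v\in V$ and $\lambda\ge0$,
\[
\Pr\bigl(|x_u(t)-x_v(t)|\ge\lambda\bigr)
\le
2\exp\left(-\min\left\{
\frac{\lambda^2}{4d\Reff(u,v)+8\Re_G},\
\frac{\lambda}{6\sqrt{\Re_G}}
\right\}\right).
\]
\end{theorem}

Call a sequence $(\mathcal A_k)_{k\ge0}$ of partitions of $V$ \emph{admissible} when $\mathcal A_0=\{V\}$ and $\mathcal A_k$ has at most $2^{2^k}$ parts. Writing $A_k(v)$ for the part of $\mathcal A_k$ that contains $v$, Talagrand's functional is
\[
\gamma_2(V,\rho):=\inf_{(\mathcal A_k)\text{ admissible}}\ \max_{v\in V}\ \sum_{k\ge0}2^{k/2}\diam(A_k(v),\rho).
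\]

\begin{theorem}[Expected gap bound]
\label{thm:gap}
For all $t\ge0$,
\[
\E[\Gap(t)]\le24\,\gamma_2(V,\rho)+96\sqrt{\Re_G}\,\log_2n .
\]
Consequently, with $R_{\max}(G):=\max_{u,v}\Reff(u,v)$,
\[
\E[\Gap(t)]\le C\left(\sqrt{dR_{\max}(G)\log n}+\sqrt{\Re_G}\,\log n\right).
\]
\end{theorem}

Since $2\sqrt{\Re_G}\le\Re_G+1$, these statements contain the two main theorems of~\cite{Kra}, namely Theorem~2.1 there (with $c=1/8$) and Theorem~2.2 there. The next three results recover the applications in~\cite{Kra} to regular graphs, the torus and the cycle.

\begin{theorem}
\label{thm:regular}
For all $t\ge0$, we have $\E[\Gap(t)]\le C(\sqrt n+\sqrt d\,\log n)$.
\end{theorem}

\begin{corollary}
\label{cor:examples}
For all $t\ge0$, the expected gap is at most $C\sqrt n$ on the cycle with $n$ vertices, and at most $C\log n$ on the torus $(\mathbb Z/m\mathbb Z)^2$ with $n=m^2$ vertices.
\end{corollary}

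\begin{theorem}
\label{thm:lower}
Let $G$ be the cycle with $n\ge3$ vertices, and suppose that $w_t\ge\varepsilon>0$ for all $t$. Then $\E[\Gap(t)]\ge c\,\varepsilon^3\sqrt n$ once $t$ is large enough in terms of $n$.
\end{theorem}

\paragraph{Proof overview.}
Start from the vector $e_u-e_v$ and average it along the selected edges, latest edge first. If $z_k$ is the common value of the two endpoints after step $k$, then
\[
x_u(t)-x_v(t)=\sum_{k=1}^t w_{t-k}z_k .
\]
Given the previous steps, $z_k$ has mean zero. Its variance is at most the mean of $D_k$, where $2D_k$ is the first-order decrease of the energy $d\ip{\theta}{\mathcal L^+\theta}$ of the averaged vector $\theta$. Whichever edges are selected,
\[
2\sum_kD_k\le\rho(u,v)^2+\Re_G
\qquad\text{and}\qquad
\sum_kD_k^2\le\Re_G^2 .
\]
These facts bound the moment generating function of $x_u(t)-x_v(t)$, and both main theorems follow from that bound.

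\section{Proof of the Main Results}
\label{sec:proofs}

We first deduce Theorems~\ref{thm:tail} and~\ref{thm:gap} from the following estimate, which is proved in Section~\ref{sec:mgf}.

\begin{proposition}
\label{prop:mgf}
For all $t\ge0$, $u,v\in V$ and $|s|\le1/(3\sqrt{\Re_G})$,
\[
\E\,e^{s(x_u(t)-x_v(t))}\le\exp\bigl(s^2(\rho(u,v)^2+2\Re_G)\bigr).
\]
\end{proposition}

\subsection{Pairwise Tail Bound}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $\sigma^2=\rho(u,v)^2+2\Re_G$ and $s=\min\{\lambda/(2\sigma^2),\,1/(3\sqrt{\Re_G})\}$. By Markov's inequality and Proposition~\ref{prop:mgf} for $\pm s$, the probability is at most $2e^{-s\lambda+s^2\sigma^2}\le2e^{-s\lambda/2}$.
\end{proof}

\subsection{Expected Gap Bound}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Fix an admissible sequence and a representative vertex in each of its parts. Let $K\ge1$ be the least integer with $2^{2^K}\ge n$, so that $2^K\le2\log_2n$. For $k<K$ let $\pi_k(v)$ be the representative of $A_k(v)$, and put $\pi_K(v)=v$. Then $\pi_0(v)$ is a fixed vertex $o$.

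For $1\le k\le K$, call the pairs $(a,b)=(\pi_k(v),\pi_{k-1}(v))$, $v\in V$, the \emph{links of level $k$}. There are at most $4^{2^k}$ of them. To each we attach
\[
\ell:=2^{k/2}\rho(a,b)+3\cdot2^k\sqrt{\Re_G},
\qquad
\xi:=|x_a(t)-x_b(t)|/\ell .
\]
Since $\ell^2\ge2^k(\rho(a,b)^2+2\Re_G)$, Proposition~\ref{prop:mgf} with $s=\pm2^k/\ell$ gives $\E\,e^{2^k\xi}\le2e^{2^k}$. Let $\Xi$ be the largest $\xi$ over all links of all levels. From $\xi\le3+e^{2^k(\xi-3)}$ we get
\[
\E\,\Xi\le3+2\sum_{k\ge1}(4e^{-2})^{2^k}\le4 .
\]
The triangle inequality through $v$ gives $\rho(\pi_k(v),\pi_{k-1}(v))\le\diam(A_k(v),\rho)+\diam(A_{k-1}(v),\rho)$. Summing along the links from $o$ to $v$, we obtain
\[
|x_v(t)-x_o(t)|
\le
\Xi\,\Bigl(3\sum_{k\ge0}2^{k/2}\diam(A_k(v),\rho)+12\sqrt{\Re_G}\,\log_2n\Bigr).
\]
The gap is at most twice the maximum of the left side over $v$. Taking expectations, and then the infimum over admissible sequences, proves the first bound.

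For the second, take $\mathcal A_k=\{V\}$ when $k<K$ and the partition into singletons otherwise. This gives $\gamma_2(V,\rho)\le C\sqrt{dR_{\max}(G)\log n}$.
\end{proof}

\subsection{Proof of the Moment Generating Function Bound}
\label{sec:mgf}

Fix $t$, $u$ and $v$. For $1\le k\le t$, let $\{a_k,b_k\}$ be the edge drawn in round $t-k$, with its endpoints listed in some fixed order. These edges are independent and uniform. Put $\theta_0=e_u-e_v$, and let $\theta_k$ be the result of averaging the entries of $\theta_{k-1}$ at $a_k$ and $b_k$. In terms of
\[
z_k:=\frac{\theta_{k-1}(a_k)+\theta_{k-1}(b_k)}2,
\qquad
\delta_k:=\frac{\theta_{k-1}(a_k)-\theta_{k-1}(b_k)}2,
\]
this means $\theta_k=\theta_{k-1}-\delta_k(e_{a_k}-e_{b_k})$. Averaging is linear and preserves probability vectors, so each $\theta_k$ is a difference of two probability vectors. In particular, its entries sum to zero, and $|z_k|\le1$.

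Round $t-k$ applies the same symmetric averaging map to the loads and then adds $w_{t-k}/2$ at both endpoints. Hence $\ip{\theta_{k-1}}{x(t-k+1)}=\ip{\theta_k}{x(t-k)}+w_{t-k}z_k$, and since $x(0)=0$,
\begin{equation}
\label{eq:sum}
x_u(t)-x_v(t)=\sum_{k=1}^tw_{t-k}z_k .
\end{equation}
We shall compare $z_k^2$ with
\[
D_k:=d\,\delta_k\ip{\theta_{k-1}}{\mathcal L^+(e_{a_k}-e_{b_k})}.
\]

\begin{lemma}
\label{lem:pathwise}
For every sequence of edges,
\[
\sum_{k=1}^t\delta_k^2\le1,
\qquad
2\sum_{k=1}^tD_k\le\rho(u,v)^2+\Re_G,
\qquad
\sum_{k=1}^tD_k^2\le\Re_G^2 .
\]
\end{lemma}

\begin{proof}
Let $H(\theta):=d\ip{\theta}{\mathcal L^+\theta}\ge0$. Expanding the squares gives
\begin{equation}
\label{eq:energies}
\|\theta_k\|_2^2=\|\theta_{k-1}\|_2^2-2\delta_k^2,
\qquad
H(\theta_k)=H(\theta_{k-1})-2D_k+\rho(a_k,b_k)^2\delta_k^2 .
\end{equation}
As $\|\theta_0\|_2^2\le2$ and $H(\theta_0)=\rho(u,v)^2$, summing over $k$ proves the first two bounds.

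Next let $h=\mathcal L^+(e_{a_k}-e_{b_k})$, so that $\mathcal Lh=e_{a_k}-e_{b_k}$. At any vertex other than $a_k$, the value of $h$ is at most its average over the neighbors, so a maximum there is shared by all the neighbors. By connectivity $h$ attains its maximum at $a_k$, and likewise its minimum at $b_k$. Since $\theta_{k-1}$ is a difference of two probability vectors,
\[
|\ip{\theta_{k-1}}{h}|\le h(a_k)-h(b_k)=\Reff(a_k,b_k).
\]
Thus $|D_k|\le\Re_G|\delta_k|$, and the third bound follows from the first.
\end{proof}

Write $\E_{k-1}$ for conditional expectation given the edges $\{a_j,b_j\}$ with $j<k$.

\begin{lemma}
\label{lem:means}
We have $\E_{k-1}z_k=0$ and $\E_{k-1}[z_k^2+\delta_k^2]=\E_{k-1}D_k=\|\theta_{k-1}\|_2^2/n$.
\end{lemma}

\begin{proof}
Let $\theta=\theta_{k-1}$. The numbers $z_k$ and $z_k^2+\delta_k^2$ are the means of $\theta(i)$ and $\theta(i)^2$ over $i\in\{a_k,b_k\}$. A random endpoint of a uniform edge of a regular graph is a uniform vertex, so their conditional expectations are $0$ and $\|\theta\|_2^2/n$. By the definition of $\mathcal L$,
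\[
\E_{k-1}D_k=\frac{d}{2|E|}\ip{\theta}{\mathcal L\mathcal L^+\theta}=\frac{\|\theta\|_2^2}{n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mgf}]
Recall that $e^y\le1+y+y^2$ for $|y|\le1$, and $e^{y-y^2}\le1+y$ for $|y|\le1/2$. With the arithmetic--geometric mean inequality, these give, for $|p|\le1/2$ and $|q|\le1/4$,
\[
e^{p-q-2q^2}\le\tfrac12e^{2p}+\tfrac12e^{-2q-4q^2}\le1+p+2p^2-q .
\]
Apply this to $p_k=sw_{t-k}z_k$ and $q_k=2s^2D_k$, which satisfy $|p_k|\le1/3$ and $|q_k|\le2s^2\Re_G\le2/9$. By Lemma~\ref{lem:means},
\[
\E_{k-1}\,e^{p_k-q_k-2q_k^2}\le1+2s^2\,\E_{k-1}[z_k^2-D_k]\le1,
\]
and therefore $\E\exp\bigl(\sum_kp_k-\sum_k(q_k+2q_k^2)\bigr)\le1$. The first sum equals $s(x_u(t)-x_v(t))$ by~\eqref{eq:sum}. For the second, Lemma~\ref{lem:pathwise} gives the deterministic bound
\[
\sum_k(q_k+2q_k^2)\le s^2\bigl(\rho(u,v)^2+\Re_G\bigr)+8s^4\Re_G^2\le s^2\bigl(\rho(u,v)^2+2\Re_G\bigr).\qedhere
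\]
\end{proof}

\section{Additional Proofs}
\label{sec:additional}

We use two textbook facts~\cite[Chapter~2]{LP}. Effective resistance is at most graph distance, so in particular $\Re_G\le d$. On the cycle with $n$ vertices, two vertices at distance $j$ have effective resistance $j(n-j)/n$.

\subsection{Regular Graphs, the Cycle and the Torus}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Given an integer $N\ge1$, put $r=\lceil n/(dN)\rceil$. Every ball of radius $3r$ in the graph distance has at least $n/N$ vertices. Indeed, either it is all of $V$, or it contains a geodesic $y_0,\dots,y_{3r}$ from its center. In the latter case it contains the $r$ disjoint neighborhoods of $y_0,y_3,\dots,y_{3r-3}$, each of size $d$.

A maximal family of disjoint balls of radius $3r$ thus has at most $N$ members, and every vertex lies within distance $6r$ of one of their centers. Assigning each vertex to a nearest center splits $V$ into at most $N$ parts, each of $\rho$-diameter at most $\sqrt{12dr}\le\sqrt{12(n/N+d)}$.

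Let $K$ be as in the proof of Theorem~\ref{thm:gap}. Use these partitions with $N_0=1$ and $N_k=2^{2^k}$ for $1\le k<K$, and singletons for $k\ge K$. Then
\[
\gamma_2(V,\rho)\le\sum_{k<K}2^{k/2}\sqrt{12(n/N_k+d)}\le C\bigl(\sqrt n+\sqrt{d\log n}\bigr),
\]
and Theorem~\ref{thm:gap} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
The cycle is the case $d=2$ of Theorem~\ref{thm:regular}. The torus has $\Re_G\le d\le4$ and $R_{\max}(G)\le C\log n$ by~\cite[Theorem~6.1]{CRRST}, so the second bound of Theorem~\ref{thm:gap} applies.
\end{proof}

\subsection{Sharpness on the Cycle}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $u,v$ at distance $\lfloor n/2\rfloor$, put $S=x_u(t)-x_v(t)$, and keep the notation of Section~\ref{sec:mgf}. Every edge $\{a,b\}$ has $\rho(a,b)^2=2-2/n$. Summing the second identity in~\eqref{eq:energies} gives
\[
\sum_{k=1}^t(D_k-\delta_k^2)
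=\Reff(u,v)-\frac1n\sum_{k=1}^t\delta_k^2-\frac{H(\theta_t)}2
\ge\frac{\lfloor n^2/4\rfloor-1}{n}-\frac{H(\theta_t)}2
\ge\frac n9-\frac{H(\theta_t)}2 .
\]
The law of $\theta_k$ depends neither on $t\ge k$ nor on the arrivals, and Lemmas~\ref{lem:pathwise} and~\ref{lem:means} show that $\sum_{k\ge0}\E\|\theta_k\|_2^2<\infty$. Hence $\E H(\theta_t)\to0$. The terms of~\eqref{eq:sum} are martingale differences, so for $t$ large in terms of $n$, Lemma~\ref{lem:means} yields
\[
\E S^2\ge\varepsilon^2\sum_{k=1}^t\E z_k^2=\varepsilon^2\,\E\sum_{k=1}^t(D_k-\delta_k^2)\ge\frac{\varepsilon^2n}{10}.
\]
Proposition~\ref{prop:mgf} with $s=\pm1/(3\sqrt n)$ gives $\E\cosh(S/(3\sqrt n))\le e$, and so $\E S^4\le Cn^2$. By H\"older's inequality,
\[
\E[\Gap(t)]\ge\E|S|\ge\frac{(\E S^2)^{3/2}}{(\E S^4)^{1/2}}\ge c\,\varepsilon^3\sqrt n.\qedhere
\]
\end{proof}

\section{Further Discussion}
The law of the edges enters the proof of the main theorems only through Lemma~\ref{lem:means}. This answers one case of a question in~\cite{Kra} about nonuniform edge selection. Suppose that each edge $\{a,b\}$ of a connected graph, regular or not, is drawn with probability $p_{ab}>0$, and that every vertex lies on the selected edge with probability $2/n$. Replace $\mathcal L/d$ throughout by
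\[
\frac n2\sum_{\{a,b\}\in E}p_{ab}(e_a-e_b)(e_a-e_b)^{\mathsf T}.
\]
This matrix still has eigenvalues at most $2$ and obeys the maximum principle, and a random endpoint is still uniform. Theorems~\ref{thm:tail} and~\ref{thm:gap} therefore hold with the same proofs.

\medskip

We do not know whether the term $\sqrt{\Re_G}\,\log n$ in Theorem~\ref{thm:gap} can be reduced to $\log n$. It cannot be dropped. The complete graph has $\gamma_2(V,\rho)=O(\sqrt{\log n})$, while for unit arrivals a coupon-collector argument gives an expected gap of order at least $\log n$ at a suitable time~\cite{BF,Kra}.

\end{document}
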